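\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Threshold stability under asymptotic independence:\\ a L\'evy--Khintchine classification of multivariate exceedances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multivariate generalized Pareto (GP) distributions are singled out by threshold stability, a property that forces dependence to have the same strength at all high levels. Models for asymptotically independent exceedances have been constructed case by case, without a comparable principle. In this work, we allow a rise of the threshold to act through an independent random shift, and we determine all distributions that are stable in this sense, in every dimension and without regularity assumptions. They are the solutions on the L-shaped region of the Kolmogorov equation of a L\'evy process without upward jumps, subject to a transience condition. A matching lack-of-memory property characterizes the vectors $L_E-S$, where $L$ is such a process, $E$ is an exponential time and $S$ is non-negative. The resulting family contains every multivariate GP distribution with finite components, has exact GP margins, is closed under marginalization, and reaches every value of the residual tail dependence coefficient. Stability also yields a nonparametric estimator of failure probabilities that needs no choice of dependence class. From $k$ exceedances of $L_E-S$, it estimates probabilities $p$ with relative error of order $\log(1/p)/\sqrt{k}$, simultaneously over a class of failure regions. This rate is minimax optimal.
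\end{abstract}

\section{Introduction}

\emph{Extreme value theory} is concerned with events rarer than those on record. For one variable, its main tool is the \emph{generalized Pareto (GP)} distribution \citep{balkema1974,pickands1975}. This distribution is characterized by \emph{threshold stability}: up to scale, the excess over a threshold has the same law whatever the threshold. Stability identifies the model, and it also tells the statistician how to extrapolate, by moving observed excesses to a higher level.

For a random vector, an exceedance is an observation with at least one large component, so that exceedances live on an \emph{L-shaped region}. \citet{rootzen2006} showed that the threshold-stable laws on this region are the \emph{multivariate generalized Pareto (MGP)} distributions. They form a nonparametric family with many closure properties \citep{rootzen2018}, suited to \emph{asymptotic dependence (AD)}. Under \emph{asymptotic independence (AI)}, dependence weakens as the level rises, and the MGP limit gives probability zero to joint extremes.

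Several frameworks describe such weakening, among them the joint tail model of \citet{ledford1996}, the conditional model of \citet{heffernan2004} and the geometric approach \citep{wadsworth2024}. Parametric \emph{sub-asymptotic} models that cover both classes have been obtained from random scale constructions \citep{wadsworth2017,huser2019,engelke2019}. Most recently, \citet{lescart2026} proposed a bivariate model on the L-shaped region, built from ratios of exponential and gamma variables and a random shift. It has approximately GP margins, and it contains the MGP distributions with zero shape parameters as a limit. Its authors start from the observation that threshold stability is unavailable under AI. This leaves two questions. Is there a principle that selects a canonical family of exceedance distributions covering both classes? If so, does it restore the accuracy of extrapolation that is available under AD?

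In this work, we answer both questions positively. We require only that raising the threshold changes the exceedances by an independent random shift. Our main result, Theorem~\ref{thm:main}, classifies the distributions with this property: each solves a linear equation of L\'evy--Khintchine form, and the MGP distributions are the case of a pure drift. The theorem also shows that stability along the diagonal implies stability over every increasing failure region. Theorem~\ref{thm:memory} characterizes an explicit subfamily by lack of memory. Theorem~\ref{thm:est} gives a finite-sample bound on the relative error of a nonparametric estimator of failure probabilities, with the same optimal rate under AD and AI.

Some ingredients have a history. The multivariate Laplace distribution belongs to the family; \citet{opitz2016} proposed it for AI extremes and gave its exponential margins and tail coefficients. L\'evy processes at an exponential time are the geometrically infinitely divisible laws of \citet{klebanov1984}. In potential theory, our stability relation is a form of balayage, and Theorem~\ref{thm:memory} is a one-sided relative of the characterization of potential kernels by \citet{deny1962}; see also \citet{berg1975}. That theory rests on a domination inequality on the whole space. No such inequality is available in Theorem~\ref{thm:main}, which involves the exceedances alone.

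The paper proceeds as follows. Section~\ref{sec:background} recalls the MGP distribution and some facts on L\'evy processes. Section~\ref{sec:model} states the classification and the properties of the family. Section~\ref{sec:est} treats estimation, and Section~\ref{sec:discussion} discusses the scope of the results. All proofs are in Section~\ref{sec:proofs}.

Throughout, inequalities between vectors hold component-wise, $\one=(1,\ldots,1)$, and $e_1,\ldots,e_d$ is the standard basis of $\RR^d$. The total mass of a measure $\omega$ is $\|\omega\|$, and $C_c^\infty(U)$ is the set of smooth functions with compact support in $U$.

\section{Background}\label{sec:background}

\subsection{Multivariate peaks-over-thresholds modelling}

Write $\cL_v=\{x\in\RR^d:\max(x)>v\}$ and $\cL=\cL_0$. An \emph{exceedance vector} is a random vector $Z$ with values in $\cL$ such that $\PP(Z_j>0)>0$ for every $j$. We denote its law by $\nu$. It is \emph{standardised} if each $Z_j\mid Z_j>0$ is unit exponential. In that case, the transformation
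\begin{equation}\label{eq:margins}
Z_j\longmapsto \sigma_j\{\exp(\xi_jZ_j)-1\}/\xi_j
\end{equation}
gives conditional GP margins with any shapes $\xi_j\in\RR$ and scales $\sigma_j>0$. We work on the exponential scale from now on.

Following \citet{lescart2026}, a \emph{shift vector} is a random vector $S$ in $[0,\infty)^d$ with $\min(S)=0$. The standardised MGP vectors with finite components are those of the form $Z=E\one-S$, where $E$ is unit exponential and $S$ is an independent shift vector \citep{rootzen2018}. They satisfy
\begin{equation}\label{eq:classical}
\bigl(Z-v\one \mid \max(Z)>v\bigr)\eqd Z,\qquad v>0.
\end{equation}

\subsection{Summary measures of joint tails}

For $x>0$ and non-empty $I\subseteq\{1,\ldots,d\}$, define, when the limits exist,
\[
\kappa(x)=\lim_{t\to\infty}\frac{-\log\PP(Z>tx)}{t},
\qquad
\eta_I=\lim_{t\to\infty}\frac{t}{-\log\PP(\min_{j\in I}Z_j>t)}.
\]
For standardised $Z$, these are the rate function of \citet{wadsworth2013} and the \emph{residual tail dependence coefficient} of \citet{ledford1996}. A pair $(Z_i,Z_j)$ is AD if $\PP(Z_i>t\mid Z_j>t)$ has a positive limit, and AI if the limit is zero. The inequality $\eta_{\{i,j\}}<1$ implies AI.

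\subsection{L\'evy processes without upward jumps}\label{sec:levy}

Fix a continuous function $\zeta:\RR^d\to[0,1]$ with $\zeta(w)=1$ for $|w|\le1$ and $\zeta(w)=0$ for $|w|\ge2$. A L\'evy process $L=(L_t)_{t\ge0}$ in $\RR^d$ is determined by a vector $b$, a positive semi-definite matrix $\Sigma$ and a measure $\Pi$ on $\RR^d\setminus\{0\}$ that integrates $\min(|w|^2,1)$. It has \emph{no upward jumps} if $\Pi$ is carried by $(-\infty,0]^d$. Given such a process and a constant $c\in\RR$, put
\begin{equation}\label{eq:A}
\begin{aligned}
Af(x)={}&cf(x)+b\cdot\nabla f(x)+\tfrac12\operatorname{tr}\{\Sigma\nabla^2f(x)\}\\
&+\int\{f(x+w)-f(x)-\zeta(w)\,w\cdot\nabla f(x)\}\,\Pi(dw)
\end{aligned}
\end{equation}
and
\[
\Psi(\theta)=c+\log\EE\, e^{\theta\cdot L_1},\qquad\theta\in[0,\infty)^d.
\]
We use the following standard facts \citep{sato1999}. The \emph{exponent} $\Psi$ is finite, convex and continuous, and $\Psi(\theta)=Af(0)$ for $f(w)=e^{\theta\cdot w}$. If $f$ is smooth and bounded with bounded derivatives, then
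\begin{equation}\label{eq:martingale}
e^{ct}f(L_t)-\int_0^te^{cs}Af(L_s)\,ds
\end{equation}
is a martingale. So is $\exp\{\theta\cdot L_t+ct-t\Psi(\theta)\}$, and $L$ remains a L\'evy process under the change of measure that this martingale defines. Finally, if $L$ is not identically zero, then $\PP(L_t\in C)\to0$ as $t\to\infty$ for every compact set $C$.

\section{A stable family for threshold exceedances}\label{sec:model}

We state the stability principle and its solution in Section~\ref{sec:char}, and describe the resulting distributions in Section~\ref{sec:props}.

\subsection{Model construction and characterization}\label{sec:char}

We weaken \eqref{eq:classical} to
\begin{equation}\label{eq:stoch}
\bigl(Z-v\one\mid\max(Z)>v\bigr)\eqd\bigl(Z-D_v\mid\max(Z-D_v)>0\bigr),
\end{equation}
where $D_v$ is some shift vector independent of $Z$. Thus, at a higher threshold, some components may fall further behind the others. Nothing is assumed about the law of $D_v$ or about its dependence on $v$. When $d=1$, the only shift vector is zero, and \eqref{eq:stoch} is the usual stability.

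It is useful to formulate the property for general regions. A \emph{failure region} is a non-empty open set $U\subset\RR^d$ with $0\notin U$ that is increasing, meaning that $U+[0,\infty)^d\subseteq U$. Note that $U-y\subseteq\cL$ whenever $y\notin U$.

\begin{defn}\label{def:stable}
An exceedance vector is \emph{stable over} a failure region $U$ if there is a measure $\omega_U$ on the boundary $\partial U$ such that
\begin{equation}\label{eq:lift}
\nu(B)=\int\nu(B-w)\,\omega_U(dw)\qquad\text{for all Borel sets }B\subseteq U.
\end{equation}
It is \emph{stochastically threshold-stable} if it is stable over $\cL_v$ for every $v>0$.
\end{defn}

Equation~\eqref{eq:lift} says that events in $U$ can be generated by restarting ordinary exceedances from random points of $\partial U$. For $U=\cL_v$, the measure $\omega_U$ is finite, since $1\ge\nu(\cL_v)\ge\|\omega_U\|\min_j\PP(Z_j>0)$. If $\nu(\cL_v)>0$, then \eqref{eq:lift} is equivalent to \eqref{eq:stoch}, with $v\one-D_v$ drawn from $\omega_U/\|\omega_U\|$.

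\begin{defn}\label{def:lgp}
An exceedance vector $Z$ has a \emph{L\'evy generalized Pareto (LGP)} distribution if there are a L\'evy process $L$ without upward jumps and a constant $c$ such that
\begin{gather}
\EE[A\varphi(Z)]=0\quad\text{for all }\varphi\in C_c^\infty(\cL),\tag{K}\label{eq:K}\\
\Psi(\theta)<0\ \text{ and }\ \EE\,e^{\theta\cdot Z}<\infty\quad\text{for some }\theta\ge0.\tag{T}\label{eq:T}
\end{gather}
\end{defn}

Condition \eqref{eq:K} is the stationary Kolmogorov forward equation on $\cL$. The transience condition \eqref{eq:T} holds automatically, with $\theta=0$, when $c<0$.

\begin{thm}[Classification of stable exceedance distributions]\label{thm:main}
For an exceedance vector $Z$ in $\RR^d$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $Z$ is stable over $\cL_v$ for all $v$ in some sequence decreasing to zero.
\item $Z$ is stochastically threshold-stable.
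\item $Z$ is stable over every failure region.
\item $Z$ has an LGP distribution.
\end{enumerate}
For any $(L,c)$ as in Definition~\ref{def:lgp}, equation~\eqref{eq:lift} holds with
\begin{equation}\label{eq:omega}
\omega_U(\,\cdot\,)=\EE\bigl[e^{cT};\,T<\infty,\ L_T\in\cdot\,\bigr],\qquad T=\inf\{t\ge0:L_t\in U\}.
\end{equation}
Moreover, $L$ can be chosen so that $\Pi$ is carried by $\{w:\max(w)=0\}$.
\end{thm}

No density, moment or marginal assumption is made in (i). The pair $(L,c)$ is not unique. The last assertion shows that for $d=2$ it suffices to consider processes whose components never jump together.

The exponential distribution can also be characterized without conditioning on an exceedance, by its lack of memory. The analogous property for a vector $X$ is the following: on some event containing $\{\max(X)>v\}$, the vector is distributed as a point of the threshold surface plus an independent copy of $X$. This stronger property leads to a closed form.

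\begin{thm}[Lack of memory]\label{thm:memory}
Let $X$ have law $\mu$ on $\RR^d$, with $\PP(X_j>0)>0$ for all $j$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $v>0$, there is a measure $\omega_v$ on $\partial\cL_v$ such that $\omega_v*\mu\le\mu$ on $\RR^d$, with equality on $\cL_v$.
\item There are a L\'evy process $L$ without upward jumps, a unit exponential variable $E$ and a random vector $S\ge0$, mutually independent, such that
\begin{equation}\label{eq:LES}
X\eqd L_E-S.
\end{equation}
\end{enumerate}
In that case, $Z=(X\mid X\in\cL)$ is LGP, with process $L$ and $c=-1$.
\end{thm}

One may think of $E$ as the duration of a storm and of $L$ as the evolution of its intensity at $d$ sites. In the MGP model, the intensity grows at the same deterministic speed at all sites. In \eqref{eq:LES}, it may fluctuate, so that longer storms tend to be more uneven.

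\subsection{Marginal and dependence properties}\label{sec:props}

\paragraph{Marginal and conditional distributions.}
The main closure properties of the MGP family carry over exactly.

\begin{prop}[Closure properties]\label{prop:closure}
Let $Z$ be LGP.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Exponential excesses.} If $a\ge0$ and $\PP(a\cdot Z>0)>0$, then $a\cdot Z\mid a\cdot Z>0$ is exponential. Rescaling the components therefore gives a standardised LGP vector.
\item \textbf{Sub-vectors and thresholds.} The vectors $Z_I\mid\max(Z_I)>0$ and $Z-u\mid Z\not\le u$ are LGP for every non-empty $I$ and every $u\in[0,\infty)^d$.
\item \textbf{Conditional extremes.} For each $j$, there is a L\'evy process $W^{(j)}$ in $\RR^d$, whose $j$th component at time $u$ equals $u$, such that
\[
(Z\mid Z_j>u)\eqd(Z\mid Z_j>0)+W^{(j)}_u,\qquad u\ge0,
\]
with independent summands.
\end{enumerate}
\end{prop}

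Part (iii) is a conditional extremes model that is exact at every threshold. If $W^{(j)}_1$ has finite variance, the central limit theorem gives the linear centring and square-root scaling familiar from \citet{heffernan2004}. The $d$ conditional models come from one joint law, so the self-consistency problem of \citet{liu2014} does not arise.

\paragraph{Tail dependence properties.}
For $a\ge0$, let $\tau(a)=\EE[a\cdot Z\mid a\cdot Z>0]$, with $\tau(a)=0$ if the conditioning event is null.

\begin{prop}[Tail dependence structure]\label{prop:tail}
Let $Z$ be a standardised LGP vector with exponent $\Psi$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Joint tail decay.} For $x>0$, we have $\kappa(x)=\sup\{\theta\cdot x:\theta\ge0,\ \Psi(\theta)\le0\}$.
\item \textbf{Residual tail dependence.} The coefficient $\eta_I$ is the infimum of $\tau(a)$ over the probability vectors $a$ supported on $I$.
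\item \textbf{Dichotomy.} Let $i\ne j$ and $\tau_{ij}=\tau((e_i+e_j)/2)$. Either $(Z_i,Z_j)\mid\max(Z_i,Z_j)>0$ is MGP, the pair is AD and $\tau_{ij}=1$; or the pair is AI and $\eta_{\{i,j\}}\le\tau_{ij}<1$.
\end{enumerate}
\end{prop}

The limiting coefficients are thus determined by mean excesses over the initial threshold. In particular, for standardised LGP data, testing AD against AI amounts to testing whether an exponential sample has mean one.

\paragraph{Connections with existing models.}
Table~\ref{tab:examples} lists three cases of \eqref{eq:LES}. The coefficients follow from Proposition~\ref{prop:tail}(i), applied to pairs. In the first row, $S$ may be any shift vector, so every standardised MGP law with finite components is LGP. For a smooth density $f$, condition \eqref{eq:K} is then the transport equation $\sum_j\partial_jf+f=0$. In the second row, it becomes $\sum_{i,j}\rho_{ij}\partial_i\partial_jf=f$.

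\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
\toprule
Process $L$ & $\Psi(\theta)$ & $\eta_{\{i,j\}}$\\
\midrule
Drift, $L_t=t\one$ & $\sum_j\theta_j-1$ & $1$\\
Brownian motion with covariance $2R$ & $\theta^TR\theta-1$ & $\sqrt{(1+\rho_{ij})/2}$\\
Independent $\alpha$-stable components, $1<\alpha\le2$ & $\sum_j\theta_j^\alpha-1$ & $2^{1/\alpha-1}$\\
\bottomrule
\end{tabular}
\caption{Standardised LGP models. Here $R=(\rho_{ij})$ is a correlation matrix.}
\label{tab:examples}
\end{table}

The Brownian model can be written as
\begin{equation}\label{eq:laplace}
X=\sqrt{2E}\,N-S,\qquad N\sim\mathcal N_d(0,R).
\end{equation}
Apart from $S$, it has one parameter per pair, and it keeps its form under marginalization. For $S=0$, it is the model of \citet{opitz2016}. For $R=\one\one^T$ and a shift vector $S$, its exceedances are exactly the MGP vector $E\one-S$. Through \eqref{eq:margins}, the marginal shape parameters can be chosen freely in either dependence class.

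\section{Estimation of failure probabilities}\label{sec:est}

Under AD, a failure probability is estimated by translating the failure region towards the data \citep{dehaan1999,drees2015}. \citet{draisma2004} extended this idea to AI under second-order conditions on the joint tail. The large deviation estimator of \citet{devalk2016} applies very widely and is consistent on the logarithmic scale. Stability suggests another method: learn the random translation between two observed thresholds, and then iterate it.

Let $\cU$ be a translation-invariant class of non-empty open increasing sets, such as the upper orthants, the L-shaped regions or the increasing half-spaces. Put $\cU_t=\{U\in\cU:U\subseteq\cL_t\}$, so that $\cU_0$ consists of failure regions. Fix $v>0$ and assume that $p_*=\PP(Z\ge2v\one)>0$. We need only one instance of stability:
\begin{equation}\label{eq:renewal}
\nu(U)=\int\nu(U-w)\,\omega(dw),\qquad U\in\cU_v,
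\end{equation}
for some measure $\omega$ on $\{w\le v\one\}$ with $\|\omega\|<1$. By \eqref{eq:omega}, this holds for every LGP law with $c<0$, and hence for every model \eqref{eq:LES}.

Let $\hat\nu$ be a probability measure on $\cL$ such that
\begin{equation}\label{eq:delta}
\sup_{U\in\cU_0}|\hat\nu(U)-\nu(U)|\le\delta.
\end{equation}
The three classes above have Vapnik--Chervonenkis dimension at most $d+1$. For each of them, the empirical law of $k$ independent exceedances satisfies \eqref{eq:delta} with probability at least $1-\beta$ if $\delta=C\sqrt{\{d+\log(1/\beta)\}/k}$, where $C$ is a universal constant \citep{devroye2001}.

\paragraph{The estimator.}
Choose a measure $\hat\omega$ on $\{w\le v\one\}$ with $\|\hat\omega\|<1$ and
\begin{equation}\label{eq:fit}
\sup_{U\in\cU_v}\Bigl|\hat\nu(U)-\int\hat\nu(U-w)\,\hat\omega(dw)\Bigr|\le2\delta.
\end{equation}
These constraints are linear, and $\omega$ satisfies them when \eqref{eq:delta} holds. By approximately minimizing the mass, we can therefore ensure that $1-\|\hat\omega\|\ge(1-\|\omega\|)/2$ without knowing $\omega$. Define $\hat p$ on $\cU_0$ by
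\begin{equation}\label{eq:phat}
\hat p(U)=
\begin{cases}
\hat\nu(U),&U\in\cU_0\setminus\cU_v,\\[2pt]
\int\hat p(U-w)\,\hat\omega(dw),&U\in\cU_v.
\end{cases}
\end{equation}
Since $\|\hat\omega\|<1$, this recursion is a contraction, and iterating it gives its unique bounded solution.

\begin{thm}[Uniform relative error]\label{thm:est}
Assume $p_*>0$ and \eqref{eq:renewal}--\eqref{eq:fit}. Then, simultaneously for all $U\in\cU_0$ with $p=\nu(U)>0$,
\[
\Bigl|\frac{\hat p(U)}{p}-1\Bigr|\le\exp\left\{\frac{4\delta\,\{2+\log(1/p)\}}{p_*\,(1-\|\hat\omega\|)}\right\}-1.
\]
\end{thm}

For $p\to0$ with $\log(1/p)=o(\sqrt k)$, the relative error is thus $O_{\PP}(\log(1/p)/\sqrt k)$. Neither $L$ nor $S$ is modelled, and $\omega$ need not be identifiable. The bound is deterministic, so $\delta$ may also absorb the error of a preliminary marginal standardization of the sample. The rate cannot be improved, even in a one-parameter submodel with known exponential margins.

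\begin{prop}[Optimality of the rate]\label{prop:lower}
Let $d=2$, and let $\nu_\rho$ be the exceedance law of \eqref{eq:laplace} with $S=0$ and correlation $\rho$. For $t>0$, put $p_\rho=\nu_\rho(z_1+z_2>2t)$. Every estimator $\tilde p$ based on $k$ independent exceedances satisfies
\[
\sup_{0\le\rho\le1/2}\PP_\rho\left(\Bigl|\log\frac{\tilde p}{p_\rho}\Bigr|\ge\frac{t}{12\sqrt k}\right)\ge\frac14,
\]
and $t\le\log(1/p_\rho)\le\sqrt2\,t+1$ for these $\rho$.
\end{prop}

\section{Discussion}\label{sec:discussion}

Threshold stability is compatible with asymptotic independence once the normalizing shift is allowed to be random. The weaker principle is still restrictive enough to be solved: it forces exponential excesses and a L\'evy--Khintchine equation. It also supports nonparametric extrapolation at a parametric rate.

The results have limits. Stochastic stability is a modelling principle, and we do not claim that every AI distribution is attracted to an LGP law. Independent exponential variables, for instance, are not LGP, because their sum is not exponential. By Proposition~\ref{prop:tail}(iii), an AD pair in the family is exactly MGP, so dependence that weakens towards a positive limit is not covered. We have also excluded components equal to $-\infty$. Allowing the law of the shift to depend on a hidden state would enlarge the family, and classifying the corresponding stable laws is a natural next problem. The constants in Theorem~\ref{thm:est} are conservative, and the numerical performance of the estimator remains to be studied.

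\section{Proofs}\label{sec:proofs}

\subsection{Classification}

We first show that \eqref{eq:K} implies stability. The second alternative in the lemma is needed for the converse.

\begin{lem}[From the equation to stability]\label{lem:lift}
Assume \eqref{eq:K}. Suppose that either \eqref{eq:T} holds, or $c\le0$ and $L$ is not identically zero. Then $Z$ is stable over every failure region $U$, with $\omega_U$ given by \eqref{eq:omega}.
\end{lem}

\begin{proof}[\normalfont\bfseries Proof]
On $\{T<\infty\}$, right-continuity places $L_T$ in the closure of $U$. If $T=0$, then $L_T=0\notin U$. If $T>0$, then $L_{T-}\notin U$ because $U$ is open, and $L_T\le L_{T-}$ gives $L_T\notin U$. Hence $\omega_U$ is carried by $\partial U$.

Let $0\le\varphi\in C_c^\infty(U)$ and $h(y)=\EE\varphi(y+Z)$. The function $h$ is smooth with bounded derivatives, and $Ah(y)=\EE[A\varphi(y+Z)]$. For $y\notin U$, the function $\varphi(y+\cdot)$ belongs to $C_c^\infty(\cL)$, so $Ah(y)=0$ by \eqref{eq:K}. Stopping the martingale \eqref{eq:martingale} at $\min(T,t)$ gives
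\begin{equation}\label{eq:stop}
h(0)=\EE[e^{cT}h(L_T);\,T\le t]+e^{ct}\,\EE[h(L_t);\,T>t].
\end{equation}
Taking $L$ independent of $Z$, the last term is at most $e^{ct}\EE\varphi(L_t+Z)$. Under \eqref{eq:T}, we have $\varphi(x)\le Ce^{\theta\cdot x}$ for some $C$, so this is at most $Ce^{t\Psi(\theta)}\EE e^{\theta\cdot Z}\to0$. Under the second alternative, it tends to zero by the last fact in Section~\ref{sec:levy} and dominated convergence. Letting $t\to\infty$ in \eqref{eq:stop} yields $\int\varphi\,d\nu=\int\varphi\,d(\omega_U*\nu)$. As $\varphi$ is arbitrary, \eqref{eq:lift} follows.
\end{proof}

The next lemma bounds the norming measures without any moment assumption. Put
\[
\lambda_j=\sup\{\lambda\ge0:\EE\,e^{\lambda Z_j}<\infty\}.
\]

\begin{lem}[Exponential bound]\label{lem:bound}
Suppose that $Z$ is stable over $\cL_v$, with measure $\omega$, and that $\PP(Z_j>v)>0$. Then $\lambda_j<\infty$ and $\int e^{\lambda_jw_j}\,\omega(dw)\le1$.
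\end{lem}

\begin{proof}[\normalfont\bfseries Proof]
The function $F(t)=\PP(Z_j>t)$ satisfies
\begin{equation}\label{eq:F}
F(t)=\int F(t-w_j)\,\omega(dw),\qquad t\ge v.
\end{equation}
If $q=\omega(w_j\ge s)>0$ for some $s>0$, then $F(v+ns)\ge q^nF(v)$ for all $n$, so $\lambda_j<\infty$.

Otherwise $w_j\le0$ almost everywhere. Let $\omega^0$ and $\nu^0$ be the restrictions of $\omega$ to $\{w_j=0\}$ and of $\nu$ to $\{z_j>v\}$. Stability gives $\omega^0*\nu^0\le\nu^0$, so $\|\omega^0\|\le1$. Equality would give $\omega^0*\nu^0=\nu^0$. The characteristic function of $\omega^0$ would then equal one near the origin, so that $\omega^0=\delta_0$. This is impossible because $0\notin\partial\cL_v$. Hence $\|\omega^0\|<1$, and $\int e^{\lambda w_j}\omega(dw)<1$ for large $\lambda$. For such $\lambda$, the positive quantity $J=\int_v^\infty e^{\lambda t}F(t)\,dt$ satisfies $J\le J\int e^{\lambda w_j}\omega(dw)$ by \eqref{eq:F}. Thus $J=\infty$, and again $\lambda_j<\infty$.

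For the inequality, fix $\eps>0$ and put
\[
g_n(t)=\min\{e^{(\lambda_j+\eps)t},\,ne^{(\lambda_j-\eps)t}\},\qquad J_n=\int_0^\infty F(t)g_n(t)\,dt.
\]
By the definition of $\lambda_j$, each $J_n$ is finite and $J_n\to\infty$. Since $g_n(t+s)\ge e^{\lambda_js-\eps|s|}g_n(t)$, equation~\eqref{eq:F} gives
\[
J_n\ge\int_v^\infty Fg_n\,dt\ge\int e^{\lambda_jw_j-\eps|w_j|}\left(\int_{v-w_j}^\infty Fg_n\,dt\right)\omega(dw).
\]
For fixed $w$, the inner integral differs from $J_n$ by a quantity bounded in $n$. Divide by $J_n$, apply Fatou's lemma as $n\to\infty$, and then let $\eps\downarrow0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lift} gives (iv)$\Rightarrow$(iii) and \eqref{eq:omega}, and (iii)$\Rightarrow$(ii)$\Rightarrow$(i) is immediate. Assume (i), with measures $\omega_v$ on $\{\max(w)=v\}$. We may suppose that $\PP(Z_j>v)>0$ for all $j$ and all $v$ in the sequence. We extract $A$ from the measures $\omega_v$, in the spirit of the characteristic operator of \citet{dynkin1965}. The main points are to show that the limit is non-trivial and that it satisfies \eqref{eq:T}.

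\medskip
\noindent\emph{Step 1: construction of $A$.}
Put
\[
c_v=\int\zeta\,d\omega_v-1,\qquad b_v=\int\zeta(w)\,w\,\omega_v(dw),\qquad M_v(dw)=\min(|w|^2,1)\,\omega_v(dw),
\]
and $N_v=|c_v|+|b_v|+\|M_v\|\in(0,\infty)$. Using polar coordinates $(r,s)=(|w|,w/|w|)$, regard $M_v$ as a measure on the compact space
\[
\mathbb K=[0,\infty]\times\{s:|s|=1,\ \max(s)\ge0\}.
\]
Along a subsequence, $(c_v,b_v,M_v)/N_v$ converges to some $(c_0,b,M)$, weakly in the last coordinate, and
\begin{equation}\label{eq:norm}
|c_0|+|b|+\|M\|=1.
\end{equation}
Let $\Gamma(ds)$ be the part of $M$ on $\{r=0\}$, and let $m_\infty=M(r=\infty)$. Write the remaining part as $\min(|w|^2,1)\Pi(dw)$. For $\eps>0$, the open set $\{0<r<\infty,\ \max(w)>\eps\}$ is $M_v$-null for small $v$, and hence $M$-null. So $\Pi$ is carried by $\{\max(w)=0\}$. Set
\[
\Sigma=\int ss^T\,\Gamma(ds),\qquad c=c_0+\int(1-\zeta)\,d\Pi.
\]
Let $L$, $A$ and $\Psi$ correspond to $(c,b,\Sigma,\Pi)$.

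For smooth $f$, define
\[
R_f(w)=\frac{f(w)-\zeta(w)\{f(0)+w\cdot\nabla f(0)\}}{\min(|w|^2,1)}.
\]
By Taylor's formula, $R_f$ extends continuously to $\{r=0\}$, with value $\frac12s^T\nabla^2f(0)s$. If $f$ is bounded on every lower orthant, then
\begin{align}
\int f\,d\omega_v-f(0)&=c_vf(0)+b_v\cdot\nabla f(0)+\int R_f\,dM_v,\label{eq:prelimit}\\
Af(0)&=c_0f(0)+b\cdot\nabla f(0)+\int_{\{r<\infty\}}R_f\,dM.\label{eq:limit}
\end{align}
If $f$ vanishes at infinity, then $R_f$ extends continuously by zero to $\{r=\infty\}$, and therefore
\begin{equation}\label{eq:conv}
N_v^{-1}\left\{\int f\,d\omega_v-f(0)\right\}\longrightarrow Af(0).
\end{equation}
Take $f(y)=\EE\varphi(y+Z)$ with $\varphi\in C_c^\infty(\cL)$. For small $v$, the support of $\varphi$ lies in $\cL_v$, so the left side of \eqref{eq:conv} vanishes by stability. This proves \eqref{eq:K}.

\medskip
\noindent\emph{Step 2: $L$ is not identically zero.}
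Let $f_j(w)=e^{\lambda_jw_j}$. By Lemma~\ref{lem:bound}, the left side of \eqref{eq:prelimit} is non-positive for $f_j$. Since $e^x\ge\max(1+x,0)$, we have $R_{f_j}\ge0$. Its extension by zero to $\{r=\infty\}$ is therefore lower semi-continuous. The portmanteau theorem and \eqref{eq:limit} give
\begin{equation}\label{eq:vertices}
\Psi(\lambda_je_j)\le0,\qquad j=1,\ldots,d.
\end{equation}
Now let $f=\sum_jf_j$. If $\max(w)\ge0$ and $|w|\ge2$, then $R_f(w)=f(w)\ge1$. Hence the extension of $R_f$ by the value one is also lower semi-continuous on $\mathbb K$, and the same argument gives
\begin{equation}\label{eq:infty}
m_\infty+\sum_j\Psi(\lambda_je_j)\le0.
\end{equation}
Suppose that $L\equiv0$, that is, $b=0$, $\Sigma=0$ and $\Pi=0$. Then $A\varphi=c\varphi$, and \eqref{eq:K} forces $c_0=c=0$. So $\Psi\equiv0$, and $m_\infty=0$ by \eqref{eq:infty}. Since also $\|\Gamma\|=\operatorname{tr}\Sigma=0$, this contradicts \eqref{eq:norm}.

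\medskip
\noindent\emph{Step 3: every $\lambda_j$ is positive.}
If $\lambda_j=0$, then $c=\Psi(0)\le0$ by \eqref{eq:vertices}, and Lemma~\ref{lem:lift} applies. For $U=\{z_j>u\}$, it gives $\PP(Z_j>u+t)=\|\omega_U\|\,\PP(Z_j>t)$ for all $u>0$ and $t\ge0$. Hence $Z_j\mid Z_j>0$ is memoryless, and so exponential. This contradicts $\lambda_j=0$.

\medskip
\noindent\emph{Step 4: condition \eqref{eq:T}.}
Let $\mathcal S$ be the simplex with vertices $\lambda_je_j$. By \eqref{eq:vertices} and convexity, $\Psi\le0$ on $\mathcal S$. Convexity also gives $\EE e^{t\theta\cdot Z}<\infty$ for $\theta\in\mathcal S$ and $0\le t<1$. If $\Psi(\theta)<0$ for some $\theta\in\mathcal S$, then \eqref{eq:T} holds at $t\theta$ for $t$ close to one.

Otherwise $\Psi\equiv0$ on $\mathcal S$. Write $Y_j$ for $\lambda_j$ times the $j$th component of $L_1$. Evaluating $\Psi$ at two vertices and their midpoint gives
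\[
\EE(e^{Y_i/2}-e^{Y_j/2})^2=e^{-c}-2e^{-c}+e^{-c}=0.
\]
Thus $L$ lives on the line spanned by $a=(1/\lambda_1,\ldots,1/\lambda_d)>0$. This line carries $\Pi$ and contains the range of $\Sigma$. It meets $\{\max(w)=0\}$ only at the origin, so $\Pi=0$. Since $\max(-a)<0$, the measure $\Gamma$ is carried by the single point $a/|a|$.

Consider the function $G(w)=\zeta(w)\max(w)\,w/\min(|w|^2,1)$. It is continuous on $\mathbb K$, equals $\max(s)\,s$ for $r\le1$ and vanishes for $r\ge2$. As $\max(w)=v$ on the support of $\omega_v$,
\[
\int\max(s)\,s\,\Gamma(ds)=\int G\,dM=\lim\frac{v\,b_v}{N_v}=0.
\]
Hence $\Gamma=0$, and $L_t=bt$ with $b\ne0$. The equations $\Psi(\lambda_je_j)=0$ give $b=-ca$, so $c\ne0$. Multiplying $A$ by $-1/c$ preserves \eqref{eq:K}, so we may take $L_t=at$ and $c=-1$. Then \eqref{eq:T} holds with $\theta=0$.
\end{proof}

\subsection{Lack of memory}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:memory}]
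Assume (ii), and let $T$ be the entrance time of $L$ into $\cL_v$. As in Lemma~\ref{lem:lift}, the measure $\omega_v=\PP(L_T\in\cdot\,,\,T<E)$ is carried by $\partial\cL_v$. The strong Markov property and the lack of memory of $E$ give
\[
(\omega_v*\mu)(B)=\PP(L_E-S\in B,\ T<E)\le\mu(B).
\]
Equality holds for $B\subseteq\cL_v$, because $\PP(T=E)=0$ and $L_E-S\le v\one$ on $\{T>E\}$. This proves (i).

Next, take $c=-1$ and $\varphi\in C_c^\infty(\cL)$. Letting $t\to\infty$ in \eqref{eq:martingale}, conditionally on $S$, gives $\EE[A\varphi(X)]=-\EE\varphi(-S)=0$. Since $L$ has no upward jumps, $A\varphi$ vanishes outside $\cL$. Hence $Z$ satisfies \eqref{eq:K}, and it is LGP.

Conversely, assume (i). Then $Z$ is stable over $\cL_v$ with the same measures $\omega_v$, so Steps 1 and 2 above apply. The measure $\mu-\omega_v*\mu$ is non-negative, is carried by $\{x\le v\one\}$, and has mass $1-\|\omega_v\|\le-c_v\le N_v$. Along a further subsequence, $(\mu-\omega_v*\mu)/N_v$ converges vaguely to a finite measure $\sigma$ on $(-\infty,0]^d$. Applying \eqref{eq:conv} to $f(y)=\EE\varphi(y+X)$ gives
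\[
\EE[A\varphi(X)]=-\int\varphi\,d\sigma,\qquad\varphi\in C_c^\infty(\RR^d).
\]
By smooth truncation and bounded convergence, this extends to $\varphi(x)=e^{iy\cdot x}$. Writing $\EE e^{iy\cdot L_t}=e^{t\psi(y)}$, we obtain
\[
\{c+\psi(y)\}\,\EE\,e^{iy\cdot X}=-\int e^{iy\cdot x}\,\sigma(dx).
\]
At $y=0$, this reads $c=-\|\sigma\|$. If $\sigma=0$, then $\psi$ vanishes near the origin, so $L\equiv0$, contrary to Step 2. Hence $c<0$, and after dividing by $|c|$ and rescaling time, we may take $c=-1$. Let $-S$ have law $\sigma$. Since $1/\{1-\psi(y)\}$ is the characteristic function of $L_E$, we get \eqref{eq:LES}.
\end{proof}

\subsection{Marginal and dependence properties}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:closure}]
(i) Stability over $U=\{a\cdot z>u\}$ gives
\begin{equation}\label{eq:halfspace}
\PP(a\cdot Z>u+t)=\|\omega_U\|\,\PP(a\cdot Z>t),\qquad u>0,\ t\ge0.
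\end{equation}
The excess is therefore memoryless. Property (iii) of Theorem~\ref{thm:main} is preserved when components are multiplied by positive constants.

(ii) If $U$ is a failure region in $\RR^I$, apply \eqref{eq:lift} to $U\times\RR^{I^c}$ and project the norming measure onto $\RR^I$. This shows that $Z_I\mid\max(Z_I)>0$ is stable over $U$, and Theorem~\ref{thm:main} applies. If $\varphi\in C_c^\infty(\cL)$, then $\varphi(\cdot-u)\in C_c^\infty(\cL)$, and $A\varphi(z-u)=0$ for $z\le u$. So \eqref{eq:K} passes to $Z-u\mid Z\not\le u$, as does \eqref{eq:T}.

(iii) Let $\omega_u$ be the measure \eqref{eq:omega} for $U=\{z_j>u\}$. It is carried by $\{w_j=u\}$, and its mass is finite and positive by (i) and \eqref{eq:halfspace}. Equation~\eqref{eq:lift} is the stated identity, with $W_u^{(j)}$ distributed as $\omega_u/\|\omega_u\|$. The strong Markov property gives $\omega_{u+u'}=\omega_u*\omega_{u'}$. As $u\downarrow0$, the law of $Z\mid Z_j>u$ tends to that of $Z\mid Z_j>0$. Hence the characteristic function of $W_u^{(j)}$ tends to one near the origin, and $W_u^{(j)}\to0$ in probability. These laws thus form a continuous convolution semigroup, and are the marginals of a L\'evy process.
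\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:tail}]
Put $K=\{\theta\ge0:\Psi(\theta)\le0\}$. For $\theta\in K\setminus\{0\}$, the process $e^{\theta\cdot L_t+ct}$ is a supermartingale. Optional stopping gives $\|\omega_U\|\le e^{-u}$ for $U=\{\theta\cdot z>u\}$. By \eqref{eq:halfspace},
\begin{equation}\label{eq:chernoff}
\PP(\theta\cdot Z>u)\le e^{-u},\qquad\tau(\theta)\le1.
\end{equation}

(i) Let $H=\sup_{\theta\in K}\theta\cdot x$. By \eqref{eq:chernoff}, $\PP(Z>tx)\le e^{-tH}$, which settles the case $H=\infty$. Otherwise $K$ is compact, and we use the change of measure familiar from multivariate ruin problems \citep{collamore1996}.

Let $\theta^\circ$ attain $H$. Condition \eqref{eq:T} is Slater's condition for this convex programme. There is therefore a multiplier $\gamma\ge0$ such that $\gamma\Psi(\theta^\circ)=0$ and $\theta^\circ$ maximizes $\theta\cdot x-\gamma\Psi(\theta)$ over $\theta\ge0$. Since $x>0$, we have $\gamma>0$, and so $\Psi(\theta^\circ)=0$.

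Let $\PP^\circ$ have density process $e^{\theta^\circ\cdot L_t+ct}$, and put $m=\EE^\circ L_1$. The component $m_i\in[-\infty,\infty)$ is the $i$th right partial derivative of $\Psi$ at $\theta^\circ$. Optimality gives $\gamma m_i\ge x_i$, with equality if $\theta_i^\circ>0$. Hence $m>0$ and $\gamma\,\theta^\circ\cdot m=H$.

Fix $\eps>0$, let $y=(1+\eps)\gamma m>x$, and let $T$ be the entrance time into $U=\{z_1>ty_1\}$. By the strong law of large numbers, $\PP^\circ$-almost surely $T<\infty$ and $L_T/t\to y$ as $t\to\infty$. Applying \eqref{eq:lift} to $U\cap\{z>tx\}$ gives
\[
\PP(Z>tx)\ge\EE^\circ\bigl[e^{-\theta^\circ\cdot L_T}\,\nu(z_1>0,\ z>tx-L_T)\bigr].
\]
All components of $tx-L_T$ tend to $-\infty$, so the second factor tends to $\PP(Z_1>0)>0$. Therefore $\liminf t^{-1}\log\PP(Z>tx)\ge-\theta^\circ\cdot y=-(1+\eps)H$. Let $\eps\downarrow0$.

(ii) By Proposition~\ref{prop:closure}(ii), we may take $I=\{1,\ldots,d\}$, so that $\eta_I=1/\kappa(\one)$. For a probability vector $a$, the inclusion $\{Z>t\one\}\subseteq\{a\cdot Z>t\}$ gives $\eta_I\le\tau(a)$. Conversely, for $\theta\in K\setminus\{0\}$ and $a=\theta/(\theta\cdot\one)$, equation~\eqref{eq:chernoff} gives $\tau(a)\le1/(\theta\cdot\one)$. Take the infimum over $\theta$ and use (i).

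(iii) We may take $d=2$, and use the exponent constructed in the proof of Theorem~\ref{thm:main}, where now $\lambda_1=\lambda_2=1$. In the first case of Step 4, convexity gives $\Psi(\one/2)<0$. Hence $t\one/2\in K$ for some $t>1$, and $\eta_{\{1,2\}}\le\tau_{12}\le1/t$. In the second case, $L_t=t\one$ and $c=-1$. Then \eqref{eq:lift} and \eqref{eq:omega} give $\nu(B+v\one)=e^{-v}\nu(B)$ for $B\subseteq\cL$. So $E=\max(Z)$ is unit exponential and independent of $S=E\one-Z$, and $Z$ is MGP. It is AD because $S$ is finite, and $\tau_{12}=1$ by the lack of memory of $E$.
\end{proof}

\subsection{Estimation}

We use two observations on increasing sets. If $U\in\cU_t$ and $w\le v\one$, then $U-w\in\cU_{t-v}$. If $U\in\cU\setminus\cU_{2v}$, then $2v\one\in U$, so $\nu(U)\ge p_*$.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:est}]
Put $\eps=4\delta/p_*$ and $\hat m=\|\hat\omega\|$. For $U\in\cU_v$, define the residual
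\[
\Delta(U)=\int\nu(U-w)\,\hat\omega(dw)-\nu(U).
\]
By \eqref{eq:delta} and \eqref{eq:fit}, $|\Delta|\le4\delta$.

We first turn this absolute bound into a relative one. Since convolution is commutative, \eqref{eq:renewal} and Fubini's theorem give
\[
\Delta(U)=\int\Delta(U-w)\,\omega(dw),\qquad U\in\cU_{2v}.
\]
The bounded function $f=|\Delta|-\eps\nu$ is thus non-positive on $\cU_v\setminus\cU_{2v}$, and satisfies $f(U)\le\int f(U-w)\,\omega(dw)$ on $\cU_{2v}$. If $\sup f$ were positive, we would get $\sup f\le\|\omega\|\sup f$, which is impossible. Hence
\begin{equation}\label{eq:relative}
|\Delta(U)|\le\eps\,\nu(U),\qquad U\in\cU_v.
\end{equation}

Next, define a positive operator $Q$ on functions on $\cU_0$ by $Qf(U)=\int f(U-w)\,\hat\omega(dw)$ for $U\in\cU_v$, and $Qf(U)=0$ otherwise. By \eqref{eq:phat},
\[
\hat p-\nu=g+Q(\hat p-\nu),
\]
where $g=\Delta$ on $\cU_v$ and $g=\hat\nu-\nu$ on $\cU_0\setminus\cU_v$. In both cases $|g|\le\eps\nu$. Moreover, \eqref{eq:relative} gives $Q\nu\le(1+\eps)\nu$, while $Q^n\nu\le\hat m^n$. Iterating, we find
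\[
|\hat p(U)-p|\le\eps\sum_{n\ge0}Q^n\nu(U)\le\eps\sum_{n\ge0}\min\{(1+\eps)^np,\ \hat m^n\}.
\]
Split the sum at $n_0=\lceil\log(1/p)/(1-\hat m)\rceil$, for which $\hat m^{n_0}\le p$. This gives
\[
\Bigl|\frac{\hat p(U)}p-1\Bigr|\le(1+\eps)^{n_0}-1+\frac{\eps}{1-\hat m}\le\exp\Bigl\{\eps n_0+\frac{\eps}{1-\hat m}\Bigr\}-1.
\]
The result follows from $n_0\le\{1+\log(1/p)\}/(1-\hat m)$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition~\ref{prop:lower}]
The variable $(X_1+X_2)/2$ is Laplace with scale $\sqrt{(1+\rho)/2}$. Hence
\[
p_\rho=\frac{\exp\{-t\sqrt{2/(1+\rho)}\}}{2\,\PP_\rho(X\in\cL)},\qquad\PP_\rho(X\in\cL)=\frac34-\frac{\arcsin\rho}{2\pi}\in\Bigl[\frac12,\frac34\Bigr].
\]
This gives the bounds on $\log(1/p_\rho)$. With $h=1/(2\sqrt k)$, it also gives
\[
\log(p_h/p_0)\ge\sqrt2\,t\,\{1-(1+h)^{-1/2}\}\ge th/3.
\]

The Kullback--Leibler divergence of the Gaussian law with correlation $h$ from that with correlation zero is $-\frac12\log(1-h^2)\le h^2$. Multiplication by $\sqrt{2E}$ cannot increase it. By the chain rule, conditioning on $\cL$ at most doubles it. The divergence between the two laws of the sample is thus at most $2kh^2=1/2$, and Pinsker's inequality bounds their total variation distance by $1/2$.

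The events $\{|\log(\tilde p/p_\rho)|<th/6\}$ for $\rho=0$ and $\rho=h$ are disjoint. Their probabilities under the respective laws therefore sum to at most $3/2$, and one of them is at most $3/4$.
\end{proof}

\end{document}
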